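% Claude. Autonomous unpublished manuscript
\magnification=1200
\input amstex
\documentstyle{amsppt}
\hsize=165truemm
\vsize=227truemm

\def\C{{\Bbb C}}
\def\p#1{{\Bbb P}^{#1}}
\def\M#1{{\Cal M}_{#1}}
\def\OO{{\Cal O}}
\def\GL{\operatorname{GL}}
\def\PGL{\operatorname{PGL}}
\def\Gr{\operatorname{Gr}}
\def\Spec{\operatorname{Spec}}

\topmatter

\title
A short proof of the rationality of moduli spaces of pointed curves of low genus
\endtitle

\rightheadtext{Rationality of moduli spaces of pointed curves}

\keywords
Pointed curve, Moduli space, Rationality, Triangular group
\endkeywords

\subjclassyear{2020}
\subjclass
14H10, 14H45, 14E08, 14L30
\endsubjclass

\abstract
Casnati and Fontanari proved that $\M{g,n}$ is rational for $g=2,3,4,5$ when $n$ is positive and at most $12,14,15,12$ respectively. We give a short proof of their theorem, with one construction for $g=2$ and one for $g=3,4,5$. Both present the function field of $\M{g,n}$ as the field of invariants of a group of triangular substitutions, and an elementary lemma of Miyata then gives rationality.
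\endabstract

\endtopmatter

\document

\head
0. Introduction and notation
\endhead

A general curve of small genus can be written down with free coefficients, and it can be made to pass through a number of assigned points by solving linear equations. This is the usual way of showing that the moduli space $\M{g,n}$ of smooth $n$--pointed curves of genus $g$ is unirational (see Logan [Lg], and [K--T] for a more recent table of results). Rationality is harder, because one must also divide by the changes of coordinates. In genus $1$ it was proved for $1\le n\le 10$ by Belorousski [Be]. For the next four genera, Casnati and Fontanari [C--F] obtained the following result, of which we give a new proof.

\proclaim{Main Theorem}
Put $n_2=12$, $n_3=14$, $n_4=15$ and $n_5=12$. If $2\le g\le5$ and $1\le n\le n_g$, then $\M{g,n}$ is rational.
\endproclaim

The proof in [C--F] works with plane models and treats thirteen ranges of $(g,n)$ in turn. In genus $4$ and $5$ it needs an analysis of the singularities of projected canonical curves. The resulting quotients are handled with Katsylo's sections, the no--name method, and theorems of L\"uroth, Fischer, Miyata and Vinberg.

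The proof below rests on two observations. The first is that, for $g=3,4,5$, the divisor $p_1+\dots+p_{g-1}$ on the canonical curve can be moved to a fixed position, the last marked point being repeated if $n<g-1$. The projectivities that remain preserve a complete flag, whatever $n$ is. In genus $4$ they include the involution exchanging the rulings of the quadric, which therefore needs no separate treatment. The second observation is that each further marked point can be used to eliminate the lowest remaining coefficient of each equation of the curve, and that the group is still triangular on the parameters that are left. So a single application of Miyata's lemma suffices. We never need the group to be connected or to act generically freely.

Several ingredients come from earlier work. Quotients of incidence varieties, divisors with repeated marked points and the use of the Miyata--Vinberg theorem ([Mi], [Vi]) all occur in [C--F]; see also [B--C--F] for genus $6$. For $g=3$ and $n\le2$ our normal position is the one in [C--F]. The projective models we use are classical. Florence, Hoffmann and Reichstein [F--H--R] used them, including the Grassmannian of nets of quadrics and the quartic defined by $\vert K+p_1+p_2\vert$, to prove the stable rationality of twisted forms of $\overline{\Cal M}_{g,n}$ in part of the above range. What we add is the combination of the two observations, which gives rationality in the whole range.

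Section~1 contains the rationality criterion, with a proof of Miyata's lemma. Section~2 applies it to $g=2$, and Section~3 to $g=3,4,5$. No result of [C--F] is used.

\subhead
Notation
\endsubhead
The ground field is $\C$. The coarse moduli space $\M{g,n}$ is irreducible. Given a pointed curve $(C,p_1,\dots,p_n)$, we write $K$ for a canonical divisor of $C$, and we put
$$
p_i:=p_n\quad\text{for } i>n.
$$

The coordinates of $\p r$ are $x_0,\dots,x_r$, and $E:=[0,\dots,0,1]$. We denote by $B\subseteq\GL_{r+1}$ the group of triangular matrices preserving each space of linear forms $\langle x_0,\dots,x_j\rangle$. Thus $B$ is the stabilizer of a complete flag in $\p r$ which starts at $E$. The space of forms of degree $d$ is $\C[x_0,\dots,x_r]_d$, and $\Gr(k,V)$ is the Grassmannian of $k$--dimensional subspaces of a vector space $V$.

\head
1. A rationality criterion
\endhead

The only invariant theory we need is the following lemma from [Mi]. We include the standard proof.

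\proclaim{Lemma 1.1 (Miyata)}
Let $t_1,\dots,t_q$ be indeterminates, and let $G$ be a group of $\C$--automorphisms of $\C(t_1,\dots,t_q)$ such that
$$
\gamma(t_i)\in\C\,t_i+\C(t_1,\dots,t_{i-1})
$$
for all $\gamma\in G$ and all $i$. Then $\C(t_1,\dots,t_q)^G$ is purely transcendental over $\C$.
\endproclaim
\demo{Proof}
Put $F:=\C(t_1,\dots,t_{q-1})$ and $t:=t_q$. By induction it suffices to show that $F(t)^G$ is either $F^G$ or $F^G(u)$ for some $u\in F[t]$ of positive degree.

The group preserves $F[t]$ and the degree in $t$, so the polynomial part of an invariant rational function is invariant. Hence all the partial quotients in the finite continued fraction of such a function are invariant, and $F(t)^G$ is generated by invariant polynomials. If these all lie in $F$, we are done. Otherwise let $u$ be one of least positive degree. Every invariant polynomial has a unique expansion $\sum c_ju^j$ with $\deg c_j<\deg u$. By uniqueness the $c_j$ are invariant, so they lie in $F^G$. Thus $F(t)^G=F^G(u)$.
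\qed
\enddemo

Now fix the following data.
\roster
\item"(i)" A variety $X\subseteq\p r$, which is either $\p r$ itself or a smooth quadric surface in $\p3$ passing through $E$. We put $k:=\dim X-1$.
\item"(ii)" A subgroup $G\subseteq B$ preserving $X$, and a $G$--stable subspace $V\subseteq H^0(X,\OO_X(d))$ of dimension $v$.
\item"(iii)" A non--empty $G$--stable open set $\Omega\subseteq\Gr(k,V)$ such that the zero scheme $C_W\subseteq X$ of each $W\in\Omega$ is an integral curve.
\endroster
Since $C_W$ is a complete intersection, $W$ is the space of all sections of $\OO_X(d)$ vanishing on $C_W$. For $m\ge0$ consider the incidence variety
$$
Y_m:=\{\ (W,A_1,\dots,A_m)\in\Omega\times X^m\ \vert\ A_1,\dots,A_m\in C_W\ \}.
$$
It is flat over $\Omega$ with irreducible fibres $C_W^m$, hence it is irreducible. The group $G$ acts on it.

\proclaim{Proposition 1.2}
Assume that $m\le v-k$. Let $\mu$ be a dominant morphism from a non--empty $G$--stable open subset of $Y_m$ to an irreducible variety $\Cal M$, and assume that each non--empty fibre of $\mu$ is a $G$--orbit. Then $\Cal M$ is rational.
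\endproclaim
\demo{Proof}
In characteristic zero, a rational function which is constant on the general fibres of a dominant morphism is a pull--back from the target (cf. [P--V], Lemma~2.1). Hence $\C({\Cal M})\cong\C(Y_m)^G$, and it is enough to find generators of $\C(Y_m)$ as in Lemma~1.1.

The group $B$ acts triangularly on $\C[x_0,\dots,x_r]_d$, with the monomials in lexicographic order, and $V$ is a subquotient of this space as a representation of $G$. So $V$ has a basis $f_1,\dots,f_v$ in which $G$ acts by upper triangular matrices. Put $h:=v-k$. The subspaces $W$ complementary to $\langle f_1,\dots,f_h\rangle$ form a $G$--stable open cell in $\Gr(k,V)$. Each of them has a unique basis of the form
$$
w_i=f_{h+i}+\sum_{j=1}^h a_{ji}f_j,\qquad i=1,\dots,k,
$$
and the entries of the $h\times k$ matrix $a=(a_{ji})$ are coordinates on the cell. An element of $G$ with block matrix
$$
\pmatrix S&R\\0&T\endpmatrix,\qquad S\in\GL_h,\quad T\in\GL_k,
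$$
sends $a$ to $(Sa+R)T^{-1}$. As $S$ and $T^{-1}$ are upper triangular,
$$
\text{the transform of $a_{ji}$ is an affine function of the $a_{j'i'}$ with $j'\ge j$, $i'\le i$.}\tag1.2.1
$$

Let $\Delta:=\det\big(f_j(A_l)\big)_{1\le j,l\le m}$. It does not vanish identically on $Y_m$. Indeed, take $W\in\Omega$ in the cell. Since $m\le h$, we have $W\cap\langle f_1,\dots,f_m\rangle=0$. So $f_1,\dots,f_m$ are linearly independent on $C_W$, and $\Delta\ne0$ at $m$ general points of $C_W$.

Where $\Delta\ne0$, the equations $w_i(A_1)=\dots=w_i(A_m)=0$ have a unique solution $a_{1i},\dots,a_{mi}$, given by Cramer's rule, for any choice of the points and of $a_{m+1,i},\dots,a_{hi}$. Thus the points $A_l$ and the coefficients $a_{ji}$ with $j>m$ define a birational map
$$
Y_m\dashrightarrow X^m\times\C^{k(h-m)}.
$$

Finally, $\C(X)$ is freely generated by $x_1/x_0,\dots,x_{k+1}/x_0$ (for the quadric, project from $E$), and $G\subseteq B$ sends each of these functions to an affine function of itself and the previous ones. List their values at $A_1$, then at $A_2$, and so on. After them list the $a_{ji}$ with $j>m$, by decreasing $j$ and, for fixed $j$, by increasing $i$. These functions freely generate $\C(Y_m)$, and by (1.2.1) they satisfy the hypothesis of Lemma~1.1.
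\qed
\enddemo

\head
2. The rationality of $\M{2,n}$ for $1\le n\le12$
\endhead

Let $(C,p_1,\dots,p_n)\in\M{2,n}$ be general, so that $p_1+p_2$ is not a canonical divisor. Recall that $p_2=p_1$ if $n=1$. Put $L:=K+p_1+p_2$.

\proclaim{Lemma 2.1}
The system $\vert L\vert$ maps $C$ birationally onto a plane quartic with exactly one singular point. This point is a node with branches $p_1,p_2$ if $n\ge2$, and an ordinary cusp with branch $p_1$ if $n=1$.

Conversely, every integral plane quartic whose only singularity is a node or an ordinary cusp arises in this way from its normalization.
\endproclaim
\demo{Proof}
By Riemann--Roch, $\vert L\vert$ is a base--point--free $g^2_4$. An effective divisor $D$ of degree $2$ imposes two conditions on it unless $L-D\sim K$, that is, unless $D=p_1+p_2$. So the map is birational, and its image is a quartic which is singular only at the image of $p_1+p_2$. By the genus formula the singularity has $\delta$--invariant $1$, so it is a node or an ordinary cusp according to the number of branches.

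Conversely, the normalization of such a quartic has genus $2$. The lines through the singular point cut on it a fixed divisor $p_1+p_2$ plus a $g^1_2$, which must be $\vert K\vert$. Hence the lines of the plane cut the $g^2_4$ given by $\vert K+p_1+p_2\vert$.
\qed
\enddemo

After a projectivity, the singular point is $E=[0,0,1]$ and the branch $p_1$ is tangent to $\{x_0=0\}$. The projectivities preserving this point and this line are those given by $B$. The equation of the quartic now lies in the $B$--stable space
$$
V:=x_2^2\,U\oplus x_2\,\C[x_0,x_1]_3\oplus\C[x_0,x_1]_4,\qquad
U:=\cases\langle x_0^2\rangle&\text{if $n=1$,}\\ \langle x_0^2,x_0x_1\rangle&\text{if $n\ge2$.}\endcases
$$
With $s:=\min(n,2)$ we have $v=9+s$.

\proclaim{Main Theorem for $g=2$}
If $1\le n\le12$, then $\M{2,n}$ is rational.
\endproclaim
\demo{Proof}
Take $X:=\p2$, $k:=1$, $G:=B$ and $m:=n-s$. Then $m\le 8+s=v-k$.

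Let $\Omega\subseteq\Gr(1,V)$ consist of the integral quartics whose component in $x_2^2U$ is given by a quadratic form of rank $s$, and whose strict transform in the blow up of $E$ is smooth. This set is open and $B$--stable. Its members are the quartics in $V$ with a node (if $n\ge2$) or an ordinary cusp (if $n=1$) at $E$ and no other singularity. It is non--empty by Lemma~2.1.

The strict transforms form a family of smooth curves of genus $2$. Mark on each of them the $s$ points over $E$, beginning with the direction $\{x_0=0\}$, and then $A_1,\dots,A_m$. This defines a morphism $\mu$ to $\M{2,n}$ on the open subset of $Y_m$ where $E,A_1,\dots,A_m$ are distinct. By Lemma~2.1 it is dominant.

Clearly $\mu$ is constant on $B$--orbits. Conversely, an isomorphism between two of these pointed curves preserves $\vert K+p_1+p_2\vert$, so by Lemma~2.1 it is induced by a projectivity between the quartics. This projectivity fixes $E$ and the tangent to the first branch, so it comes from $B$. Thus the fibres of $\mu$ are orbits, and Proposition~1.2 applies.
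\qed
\enddemo

\head
3. The rationality of $\M{g,n}$ for $g=3,4,5$
\endhead

Put $r:=g-1$, let $Q\subseteq\p3$ be a smooth quadric, and define $X\subseteq\p r$, $d$, $k$ and $N:=h^0(X,\OO_X(d))$ by the following table.
$$
\matrix
g&\quad X\quad&\quad d\quad&\quad k\quad&\quad N\quad&N-k\\
3&\p2&4&1&15&14\\
4&Q&3&1&16&15\\
5&\p4&2&3&15&12
\endmatrix
$$
The last column is $n_g$.

We use the classical description of canonical curves (see [Ht], Section~IV.5, and [A--C--G--H], Section~III.3). Up to projectivities, the canonical model of a general curve of genus $g$ is a complete intersection of $k$ divisors of $\vert\OO_X(d)\vert$. Conversely, every smooth complete intersection of this type is a connected, canonically embedded curve of genus $g$. For $g=4$, the only quadric containing it is $Q$.

Put $s:=\min(n,r)$. To a pointed curve $(C,p_1,\dots,p_n)$ we attach the divisor
$$
D:=p_1+\dots+p_r=p_1+\dots+p_{s-1}+(r-s+1)p_s,
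$$
which we regard as a subscheme of length $r$ of the canonical model.

\proclaim{Lemma 3.1}
There is a subscheme $Z\subseteq X$ of length $r$, supported at distinct points $P_1,\dots,P_s$ and depending only on $g$ and $n$, with the following properties.
\roster
\item"(a)" A general $(C,p_1,\dots,p_n)\in\M{g,n}$ has a canonical model in $X$ for which $D=Z$ and $p_i=P_i$ for $i\le s$.
\item"(b)" The group $G\subseteq\GL_{r+1}$ of linear maps preserving $X$, $Z$ and each $P_i$ preserves a complete flag in $\p r$ which starts at $P_1$.
\endroster
\endproclaim
\demo{Proof}
If $p\in C$ is not a Weierstrass point, then $h^0(K-rp)=1$. By semicontinuity $h^0(K-D)=1$ for general marked points. So $D$ imposes $r$ independent conditions on linear forms, and it spans a hyperplane $H$.

Let $g=3$ or $5$. Restriction identifies $H^0(H,\OO_H(1))$ with $H^0(D,\OO_D(1))$, and $\OO_D(1)$ is trivial because $D$ is finite. Hence $D\subseteq H$ is the embedding given by the whole space $H^0(D,\OO_D)$. Up to projectivities of $H$, all of which extend to $\p r$, it is therefore determined by the abstract scheme $D$ with its ordered support. This scheme consists of $s-1$ reduced points followed by $\Spec\C[t]/(t^{r-s+1})$, so it depends only on $g$ and $n$.

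Let $g=4$. If $H\cap Q$ were a pair of lines, one of them would cut on $C$ a divisor containing two of the three summands of $D$. This does not happen for general marked points, since the two projections $C\to\p1$ given by the rulings are finite and generically unramified. So $H\cap Q$ is a smooth conic. An automorphism of $Q\cong\p1\times\p1$ moves this conic to the diagonal. The diagonal action of $\PGL_2$ then moves $p_1,\dots,p_s$ to the first $s$ of the points $(0,0)$, $(1,1)$, $(\infty,\infty)$. Now $D$ is a fixed divisor on the diagonal. Since the automorphisms of $Q$ are projectivities, (a) is proved in all cases.

For (b), identify $Z$ with $D$ as in (a). A subscheme of $D$ is determined by its lengths at the points of the support, so $G$ preserves each of the subschemes $p_1+\dots+p_i$, $1\le i\le r$. They impose independent conditions on linear forms, because $D$ does. Hence their spans have dimensions $0,1,\dots,r-1$ and form the required flag.
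\qed
\enddemo

\proclaim{Main Theorem for $g=3,4,5$}
If $1\le n\le N-k$, then $\M{g,n}$ is rational.
\endproclaim
\demo{Proof}
By Lemma~3.1(b) we can choose coordinates in which $P_1=E$ and $G\subseteq B$. Let $V\subseteq H^0(X,\OO_X(d))$ be the $G$--stable space of sections vanishing on $Z$, so that $v\ge N-r$. Let $\Omega\subseteq\Gr(k,V)$ be the open set where $C_W$ is a smooth curve. It is $G$--stable, and it is non--empty by Lemma~3.1(a). For $m:=n-s$ we have
$$
m=\max(0,n-r)\le N-k-r\le v-k.
$$

On the open subset of $Y_m$ where the points $P_i$ and $A_l$ are all distinct, define
$$
\mu(W,A_1,\dots,A_m):=(C_W,P_1,\dots,P_s,A_1,\dots,A_m)\in\M{g,n}.
$$
This morphism is dominant by Lemma~3.1(a), and it is constant on $G$--orbits.

Conversely, consider an isomorphism between two such pointed curves, with underlying curves $C_W$ and $C_{W'}$. Both are canonically embedded, so the isomorphism is induced by a projectivity $\psi$. It fixes each $P_i$, and it preserves $X$, which for $g=4$ is the only quadric through either curve. It also preserves $Z$: a finite subscheme of a smooth curve is determined by its lengths, so $Z$ is the divisor $D$ on both curves. Hence $\psi$ comes from $G$. Since it maps $C_W$ to $C_{W'}$, it maps $W$ to $W'$. Thus the fibres of $\mu$ are orbits, and Proposition~1.2 applies.
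\qed
\enddemo

Together with Section~2, this proves the Main Theorem.

\Refs
\widestnumber\key{A--C--G--H}

\ref\key A--C--G--H
\by E. Arbarello, M. Cornalba, P. A. Griffiths, J. Harris
\book Geometry of algebraic curves, Vol. I
\publ Springer \yr 1985
\endref

\ref\key B--C--F
\by E. Ballico, G. Casnati, C. Fontanari
\paper On the birational geometry of moduli spaces of pointed curves
\jour Forum Math. \vol 21 \yr 2009 \pages 935--950
\endref

\ref\key Be
\by P. Belorousski
\book Chow rings of moduli spaces of pointed elliptic curves
\bookinfo Ph.D. thesis
\publ University of Chicago \yr 1998
\endref

\ref\key C--F
\by G. Casnati, C. Fontanari
\paper On the rationality of moduli spaces of pointed curves
\jour J. London Math. Soc. (2) \vol 75 \yr 2007 \pages 582--596
\finalinfo arXiv:math/0504249
\endref

\ref\key F--H--R
\by M. Florence, N. Hoffmann, Z. Reichstein
\paper On the rationality problem for forms of moduli spaces of stable marked curves of positive genus
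\paperinfo arXiv:1709.05696
\endref

\ref\key Ht
\by R. Hartshorne
\book Algebraic geometry
\publ Springer \yr 1977
\endref

\ref\key K--T
\by H. Keneshlou, F. Tanturri
\paper On the unirationality of moduli spaces of pointed curves
\paperinfo arXiv:2003.07888
\endref

\ref\key Lg
\by A. Logan
\paper The Kodaira dimension of moduli spaces of curves with marked points
\jour Amer. J. Math. \vol 125 \yr 2003 \pages 105--138
\endref

\ref\key Mi
\by T. Miyata
\paper Invariants of certain groups I
\jour Nagoya Math. J. \vol 41 \yr 1971 \pages 69--73
\endref

\ref\key P--V
\by V. L. Popov, E. B. Vinberg
\paper Invariant theory
\inbook Algebraic geometry IV
\bookinfo Encyclopaedia Math. Sci. 55
\publ Springer \yr 1994
\endref

\ref\key Vi
\by E. B. Vinberg
\paper Rationality of the field of invariants of a triangular group
\jour Vestnik Moskov. Univ. Ser. I Mat. Mekh. \yr 1982 \issue 2 \pages 23--24
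\endref

\endRefs

\enddocument
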